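\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PS}{\mathcal P_S}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The ground state of the noncompact Heisenberg magnet]
{The ground state of the noncompact Heisenberg magnet
and minimal anomalous dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that for any length and any even total spin the lowest level of
the periodic noncompact $sl(2)$ Heisenberg magnet is the symmetric two-cut
Bethe state. Its energy is shown to be strictly concave in the spin, and its
large spin asymptotics is established. For length three all levels are ordered
by the absolute value of the conserved charge.
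\end{abstract}

\maketitle

\section{Introduction}

The Heisenberg magnet with an infinite-dimensional $sl(2)$ module at each site
governs the one-loop renormalization of light-cone operators in gauge theories.
It describes three-quark operators in QCD \cite{BDM,BDKM} and the $sl(2)$ sector
of planar $\mathcal N=4$ Yang--Mills theory \cite{Bei}. The length $L$ of the
chain is the twist, the number $S$ of magnons is the Lorentz spin, and the
energies are anomalous dimensions. The Bethe ansatz gives equations for all
levels, but it does not say which level is the lowest. For the compact chain
this was decided by Yang and Yang \cite{YY} with the Perron--Frobenius theorem
in the basis of spin configurations. In the noncompact chain that basis only
singles out the zero energy descendant of the vacuum, whereas the question
concerns the primary states of spin $S$.

The expected answer for even $S$ is the two-cut state, in which half of the
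magnons have the mode number $+1$ and half have the mode number $-1$. This is
asserted in \cite[Sect.~2.3]{BGK} within a semiclassical analysis. The same
state is compared with the folded string in \cite{BFST} and enters the
derivation of the scaling function in \cite{ES}. For $L=3$ its energy is known
in closed form \cite{Kor,BDM}, and the remaining levels were studied numerically
and by large spin expansions \cite{BDM,BDKM}. Rigorous results are available on
the reality and existence of Bethe roots \cite{HKK}. There are also results on
the spectral gap of the associated Markov process \cite{KQS,CQS}, which is
attained on polynomials of degree at most two. We know of no proof of the
expected answer that covers all even $S$, even for $L=3$.

Here we prove it for all $L$, all even $S$ and all positive site spins
(Section~3). We then show that the minimal energy is strictly concave along the
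even spins, that it decreases with the twist, and that it has the logarithmic
asymptotics predicted in \cite{BGK} (Section~4). For $L=3$ we order the whole
spectrum, for even and odd $S$ (Section~5). For odd $S$ and $L\ge4$ we obtain
a lower bound, but do not identify the lowest state.

The main tool is Derkachov's Baxter operator \cite{Der}. It is a chain of
Euler beta integrals, of the kind into which the $R$-matrix of the model
factorizes \cite{DM}. For a real spectral parameter in a suitable interval its
kernel is a probability measure, so it preserves the cone of nonnegative
polynomials. This cone replaces the basis used in \cite{YY}. The interpretation
of the Hamiltonian itself as the generator of an averaging process is known from
\cite{GRT} and was exploited in \cite{KQS}.

Let us fix the notation. Throughout, $L\ge2$, $s>0$, and site indices are taken
modulo $L$. We write $\psi=\Gamma'/\Gamma$ and $(a)_n=\Gamma(a+n)/\Gamma(a)$,
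and $\arccot$ takes values in $(0,\pi)$. The space $\PS$ of primary states
consists of the complex polynomials in $z_1,\dots,z_L$ that are homogeneous of
degree $S$ and invariant under a common translation of all variables. They are
functions on $W=\R^L/\R(1,\dots,1)$, and $\dim\PS=\binom{S+L-2}{S}$.

Let $A_j^\pm(\alpha)$ be the map replacing $z_j$ by
$\alpha z_j+(1-\alpha)z_{j\pm1}$. For $0<\alpha<1$ it is an invertible linear
map of $W$. The Hamiltonian is $H=H_++H_-$, where
\begin{equation}\label{H}
[H_\pm f](z)=\sum_{j=1}^L\int_0^1
\bigl(f(z)-f(A_j^\pm(\alpha)z)\bigr)\frac{\alpha^{2s-1}d\alpha}{1-\alpha}.
\end{equation}
Its two-site density multiplies $(z_j-z_{j+1})^n$ by
$2\psi(2s+n)-2\psi(2s)$. The values $s=\frac12,1,\frac32$ correspond to scalars,
fermions and gluons. In the $\mathcal N=4$ theory an eigenvalue $E$ gives the
one-loop anomalous dimension $g_{\rm YM}^2N_cE/8\pi^2$. We denote the lowest
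eigenvalue of $H$ on $\PS$ by $E_0(L,S)$.

\section{The Baxter operator and Bethe roots}

The facts collected in this section are essentially known \cite{Der,BGK,HKK}.
We include proofs because the precise labelling of the states is needed later.
For $-s<y<s$ define
\begin{equation}\label{Q}
[\bQ(y)f](z)=\mathbb E\,f\bigl(\beta_1z_1+(1-\beta_1)z_2,\ \dots,\
\beta_Lz_L+(1-\beta_L)z_1\bigr),
\end{equation}
where the $\beta_j\in(0,1)$ are independent random variables with density
proportional to $\beta^{s+y-1}(1-\beta)^{s-y-1}$. This operator preserves $\PS$.
By the Euler beta integral,
\begin{equation}\label{mom}
\mathbb E\,\beta^a(1-\beta)^b=\frac{(s+y)_a(s-y)_b}{(2s)_{a+b}}.
\end{equation}
Hence $\bQ(y)$ is a polynomial in $y$ of degree at most $S$ on $\PS$, which
defines it for all complex $y$. Moreover, $\bQ(s)=1$ and $\bQ(-s)$ is the cyclic
shift. Differentiation of \eqref{mom} at $y=s$ gives $\bQ'(s)=H_+$.

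Let $R$ reverse the order of the sites. Then $RH_+R=H_-$, and the substitution
$\beta_j\to1-\beta_j$ in \eqref{Q} yields the first of the relations
\begin{equation}\label{HQ}
R\,\bQ(y)R=\bQ(-s)^{-1}\bQ(-y),\qquad H=\bQ'(s)-\bQ(-s)^{-1}\bQ'(-s).
\end{equation}
The second follows by differentiating the first at $y=s$.

The transfer matrix is $\bT(y)=\tr\mathcal L_1(y)\cdots\mathcal L_L(y)$, where
$$
\mathcal L_j(y)=\begin{pmatrix}y+s+z_j\partial_j&-\partial_j\\
z_j^2\partial_j+2sz_j&y-s-z_j\partial_j\end{pmatrix}.
$$
We use the following standard facts (see \cite{Fad} and \cite[Sect.~2.1]{BGK}).
The operators $\bT(y)$ commute with each other and preserve $\PS$, and on this
space
\begin{equation}\label{c}
\bT(y)=2y^L+c\,y^{L-2}+\dots,\qquad c=(S+Ls)(S+Ls-1)-Ls(s-1).
\end{equation}
The two families are connected by the Baxter equation
\begin{equation}\label{TQ}
\bT(y)\bQ(y)=(y+s)^L\bQ(y+1)+(y-s)^L\bQ(y-1).
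\end{equation}

We verify it by the method of \cite{PG}. By \eqref{mom}, $\bQ(y)$ maps
$\prod_j(1-z_jw_j)^{-2s}$, a generating function of all monomials, to
$$
K_y=\prod_ja_j^{-s-y}b_j^{-s+y},\qquad a_j=1-z_jw_j,\quad b_j=1-z_jw_{j-1}.
$$
The $j$-th factor is the only one containing $z_j$. In terms of the rows
$r_j=(1,-w_j)$, the action of $\mathcal L_j(y)$ multiplies this factor by the
matrix
$$
M_j=(y-s)I+\binom1{z_j}\Bigl(\frac{s+y}{a_j}\,r_j+\frac{s-y}{b_j}\,r_{j-1}\Bigr).
$$
One has $r_{j-1}M_j=(y+s)(b_j/a_j)r_j$ and $\det M_j=y^2-s^2$. Thus the
eigenvalues of $M_1\cdots M_L$ are $(y\pm s)^LK_{y\pm1}/K_y$, and taking the
trace proves \eqref{TQ}.

Setting $y=s,s+1,\dots$ in \eqref{TQ} expresses each $\bQ(s+k)$ as a polynomial
in transfer matrices. By interpolation in $y$, all the operators $\bQ(y)$
commute with each other and with $H$.

Let $S\ge1$ and let $Q(y)$ be the eigenvalue of $\bQ(y)$ on a joint eigenvector
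in $\PS$. Then $Q(s)=1$ and
\begin{equation}\label{tq}
T(y)Q(y)=(y+s)^LQ(y+1)+(y-s)^LQ(y-1)
\end{equation}
for a polynomial $T$ of the form \eqref{c}. If $d=\deg Q$, the coefficient of
$y^{L+d-2}$ gives $(d-S)(d+S+2Ls-1)=0$, so $d=S$.

Let $y_0$ be a root of $Q$ with the largest real part. Then $Q(y_0+1)\ne0$ and
$|Q(y_0+1)|\ge|Q(y_0-1)|$. If $\re y_0>0$, the first term on the right of
\eqref{tq} is therefore strictly larger in modulus than the second at $y=y_0$,
which is impossible. Roots with a negative real part are excluded in the same
way. Thus the roots have the form $iu_k$ with real $u_k$, and by \eqref{HQ} the
energy is
\begin{equation}\label{E}
E=2\re Q'(s)=\sum_{k=1}^S\frac{2s}{u_k^2+s^2}.
\end{equation}

For $y=iu$ with real $u$, the right-hand side of \eqref{tq} is a nonvanishing
multiple of $\cos\Theta(u)$, where
\begin{equation}\label{Theta}
\Theta(u)=L\arccot\frac us+\sum_{j=1}^S\arccot(u-u_j).
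\end{equation}
This function decreases strictly from $\pi(L+S)$ to $0$. Hence the $L+S$ zeros
of $TQ$ are simple and are the points $iu$ with $\Theta(u)=\pi(l+\frac12)$,
$l=0,\dots,L+S-1$. The values $l=0$ and $l=L+S-1$ do not occur at $u=u_k$,
because the term $j=k$ equals $\pi/2$. Ordering the roots as $u_1>\dots>u_S$,
we get
\begin{equation}\label{BE}
\Theta(u_k)=\pi\bigl(k+m_k-\tfrac12\bigr),\qquad
1\le m_1\le\dots\le m_S\le L-1.
\end{equation}
The integers $m_k$ are the mode numbers, with $L-1$ playing the role of $-1$.
Summing \eqref{BE} over $k$ gives $Q(-s)=\exp(-2\pi i\sum_km_k/L)$.
The reflection $R$ acts by $u_k\to-u_{S+1-k}$ and $m_k\to L-m_{S+1-k}$.

We need a comparison rule for such equations. Let
$$
\Phi_k(u)=L\arccot\frac{u_k}s+\sum_j\kappa(u_k,u_j),
$$
where the variables range over $\R$ or over $(0,\infty)$. Suppose that
$\kappa(a,b)$ increases with $b$, and that
$\kappa(a+\delta,b+\delta)\le\kappa(a,b)$ for $\delta>0$. Then
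\begin{equation}\label{comp}
\Phi_k(v)\le\Phi_k(u)\ \text{ for all }k\quad\Longrightarrow\quad
v_k\ge u_k\ \text{ for all }k.
\end{equation}
Indeed, suppose that $\delta=\max_j(u_j-v_j)$ is positive and is attained at
$j=k$. Then
$\kappa(u_k,u_j)\le\kappa(v_k+\delta,v_j+\delta)\le\kappa(v_k,v_j)$ for all $j$,
so $\Phi_k(u)<\Phi_k(v)$, a contradiction. With $\kappa(a,b)=\arccot(a-b)$,
the rule shows that the mode numbers determine the roots, and that lowering
the mode numbers cannot lower any root.

\emph{Each sequence of mode numbers in \eqref{BE} belongs to exactly one joint
eigenvector, up to a factor, and these vectors form a basis of $\PS$.}
To see this, triangularize the commuting family $\bQ(y)$ by a unitary matrix.
The diagonal entries are joint eigenvalues, and by compactness of the unitary
group their unordered collection depends continuously on $s$. Their roots are
simple and their degree is constant. Therefore the multiplicity of each
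sequence $(m_k)$ does not depend on $s$.

As $s\to\infty$, the operator $\bQ(s\xi)$ tends by \eqref{mom} to the
substitution $z_j\to\frac{1+\xi}2z_j+\frac{1-\xi}2z_{j+1}$. The latter is
diagonal on monomials in the discrete Fourier modes of $z$, with the eigenvalues
$$
\prod_{a=1}^{L-1}\Bigl(\frac{1+\xi}2+\frac{1-\xi}2e^{2\pi ia/L}\Bigr)^{n_a},
\qquad \sum_an_a=S.
$$
These polynomials in $\xi$ are distinct. So for large $s$ no sequence occurs
twice. The number of sequences is $\binom{S+L-2}S=\dim\PS$, hence each occurs
exactly once, for every $s$.

\section{The ground state for even spin}

The main result is as follows. \emph{Let $L\ge2$, $s>0$, and let $S\ge2$ be
even. The eigenvalue $E_0(L,S)$ is simple. Its eigenvector $f_S$ can be chosen
strictly positive on $W\setminus\{0\}$, is invariant under the cyclic shift and
the reflection, and has the mode numbers}
\begin{equation}\label{main}
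m_1=\dots=m_{S/2}=1,\qquad m_{S/2+1}=\dots=m_S=L-1.
\end{equation}
In the proof we first construct a positive eigenvector, then show that it is
the lowest one, and finally read off its mode numbers.

The real elements of $\PS$ that are nonnegative on $W$ form a closed convex
cone $\mathcal C$ containing no line. Its interior consists of the polynomials
that are positive on $W\setminus\{0\}$. The interior is not empty, since it
contains $(\sum_j(z_j-z_{j+1})^2)^{S/2}$.

We claim that $\bQ(0)^L$ maps $\mathcal C\setminus\{0\}$ into this interior.
The random substitution in \eqref{Q} acts on the differences $x_j=z_j-z_{j+1}$
by
$$
x_j\to\beta_jx_j+(1-\beta_{j+1})x_{j+1}.
$$
The new $x_j$ is almost surely nonzero unless $x_j=x_{j+1}=0$. Starting from a
nonconstant $z$, after $L-1$ independent steps all the differences are almost
surely nonzero. The next step, $z_j\to z_{j+1}+\beta_jx_j$, then produces an
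absolutely continuous distribution on $\R^L$. A nonzero nonnegative polynomial
has a positive mean with respect to it, as claimed.

Now we apply the Perron--Frobenius theorem for cones \cite[Ch.~1]{BP}. It says
that a linear map sending all nonzero elements of such a cone into its interior
has a simple eigenvalue with an eigenvector in the interior. Call this vector
$f_S$. Since the operators $\bQ(y)$ commute with $\bQ(0)^L$, it is an
eigenvector of all of them and of $H$.

Call a nonempty set $X\subset W\setminus\{0\}$ \emph{stable} if it is preserved
by all the maps $A_j^\pm(\alpha)$, $0<\alpha<1$. \emph{A stable set has an
interior point, and its closure contains $0$.}
Indeed, take $z\in X$. If two neighbouring coordinates are equal, there is a
$j$ with $z_{j-1}\ne z_j=z_{j+1}$, and $A_j^-(\alpha)$ reduces the number of
equal neighbouring pairs. So we may assume that $z_j\ne z_{j+1}$ for all $j$.
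Applying $A_1^+(\alpha_1),\dots,A_{L-1}^+(\alpha_{L-1})$ in this order, we fill
an open box in the variables $z_1,\dots,z_{L-1}$ with $z_L$ fixed. Applying
them in the opposite order with $\alpha_j\to0$, we approach a constant vector.

Formula \eqref{H} also defines $Hg$ on $W\setminus\{0\}$ for a function $g$
that is smooth there and satisfies $g(tz)=t^Sg(z)$ for $t>0$. The following
maximum principle holds for every $S\ge1$, even or odd.
\emph{Let such a function $g$ be positive, and let $f\in\PS$ be a nonzero real
polynomial. Then}
\begin{equation}\label{max}
Hg\ge\lambda g,\quad Hf=Ef\qquad\Longrightarrow\qquad E\ge\lambda.
\end{equation}
\emph{If $E=\lambda$, there is a stable set on which $f/g$ is constant and
$Hg=\lambda g$.}

For the proof, change the sign of $f$ if necessary, so that $C=\max f/g$ is
positive. The maximum exists because $f/g$ is scale invariant. The function
$h=Cg-f$ is nonnegative and has a nonempty zero set $X\subset W\setminus\{0\}$.
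At a point $z\in X$, formula \eqref{H} gives
$$
0\ge[Hh](z)=C\,[Hg](z)-Ef(z)\ge C(\lambda-E)g(z).
$$
Hence $E\ge\lambda$. If $E=\lambda$, both inequalities are equalities. The first
then shows that $h(A_j^\pm(\alpha)z)=0$ for all $j$ and $\alpha$, so $X$ is
stable. The second shows that $Hg=\lambda g$ on $X$.

The operator $H$ is real, and by Section~2 it is diagonalizable with real
eigenvalues. So it suffices to consider real eigenvectors. Taking $g=f_S$ in
\eqref{max}, we see that $f_S$ has the lowest energy. A real eigenvector with
the same energy is proportional to $f_S$ on a stable set, hence on an open set,
hence everywhere. Thus $E_0(L,S)$ is simple. The shift and the reflection
commute with $H$, have finite order and preserve positivity, so they fix $f_S$.

It follows that the Bethe roots of $f_S$ are symmetric about the origin. They
are distinct and even in number, so none of them vanishes. For the positive
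roots $u_1,\dots,u_{S/2}$, equations \eqref{BE} become
\begin{equation}\label{sym}
\Phi_k(u)=\pi\bigl(k+m_k-\tfrac12\bigr),\qquad
\kappa(a,b)=\arccot(a-b)+\arccot(a+b).
\end{equation}
For $a,b>0$ this kernel satisfies the hypotheses of \eqref{comp}, since
$$
\partial_b\kappa=\frac1{1+(a-b)^2}-\frac1{1+(a+b)^2}>0
$$
and a common increase of $a$ and $b$ only decreases the second term of $\kappa$.

The sequence \eqref{main} is invariant under the reflection, so the roots of
the corresponding state are also symmetric. Its positive roots $v_k$ solve
\eqref{sym} with all $m_k=1$, the least possible value. By \eqref{comp} we have
$v_k\ge u_k>0$. By \eqref{E} this state has energy at most $E_0(L,S)$. It is
therefore $f_S$, and the proof is complete.

\section{Dependence on the spin and the twist}

Put $f_0=1$, so that $E_0(L,0)=0$. \emph{Let $0\le a<S<b$, where $a$ and $b$ are
even and $S$ is any integer. Then}
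\begin{equation}\label{conc}
E_0(L,S)>\frac{b-S}{b-a}\,E_0(L,a)+\frac{S-a}{b-a}\,E_0(L,b).
\end{equation}
Thus the minimal energy is strictly concave along the even spins, and every
level of odd spin lies strictly above the chord joining the neighbouring even
ground states. This is an analogue, for each twist $L$, of Nachtmann's convexity
property of the leading twist \cite{Nac,KZ}.

To prove it, put $\theta=(S-a)/(b-a)$ and $g=f_a^{1-\theta}f_b^\theta$. This is
a positive homogeneous function of degree $S$. The inequality between the
weighted geometric and arithmetic means gives
$$
\frac{g(z')}{g(z)}\le(1-\theta)\frac{f_a(z')}{f_a(z)}+\theta\frac{f_b(z')}{f_b(z)},
$$
with equality only if $f_b/f_a$ takes the same value at $z$ and $z'$.
Substituting $z'=A_j^\pm(\alpha)z$ and using \eqref{H}, we get
$Hg\ge\lambda g$, where $\lambda$ is the right-hand side of \eqref{conc}.
By \eqref{max}, $E_0(L,S)\ge\lambda$.

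If equality held, then $Hg=\lambda g$ on a stable set, and on this set
$f_b/f_a$ would be unchanged by all the maps $A_j^\pm(\alpha)$. So $f_b/f_a$
would be a positive constant on the stable set generated by one of its points.
That set accumulates at $0$, where $f_b/f_a$ tends to zero because $b>a$.
This contradiction proves \eqref{conc}.

\emph{For even $S\ge2$ one also has}
\begin{equation}\label{mono}
E_0(L+1,S)<E_0(L,S)<E_0(L,S+2).
\end{equation}
The second inequality holds because a strictly concave nonnegative sequence is
strictly increasing. For the first, let $u_k$ and $v_k$ be the positive ground
state roots for the lengths $L$ and $L+1$. With $\Phi_k$ taken for the length
$L$, equations \eqref{sym} give $\Phi_k(v)=\Phi_k(u)-\arccot(v_k/s)$. Hence
$v\ne u$ and, by \eqref{comp}, $v_k\ge u_k$. It remains to use \eqref{E}.

Knowing the mode numbers, we can also justify the large spin formula obtained by
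asymptotic methods in \cite{BGK}. \emph{For fixed $L$ and $s$, as $S\to\infty$
through even values,}
\begin{equation}\label{asym}
E_0(L,S)=4\log S+2(L-2)\psi(s)-2L\psi(2s)+O(\log^{-2}S).
\end{equation}
By \eqref{conc}, the same expression bounds from below all levels of odd spin.

In the proof all constants may depend on $L$ and $s$. The ground state
polynomial $Q$ is even, positive on $\R$ and increasing for $y>0$. Put
$$
\varphi(y)=\frac{Q'(y)}{Q(y)}=\sum_k\frac y{y^2+u_k^2},\qquad
r(y)=\frac{Q(y+1)}{Q(y)},
$$
so that $E_0=2\varphi(s)$. Since $|\varphi'|\le\varphi/y$, we have
\begin{equation}\label{rphi}
\log r(y)=\int_y^{y+1}\varphi(t)\,dt=\varphi(y)\,e^{O(1/y)},\qquad y\ge s.
\end{equation}

The zeros of $T$ correspond to the values of $l$ in Section~2 that are not
occupied by Bethe roots. By \eqref{main} these are $l=0$, $l=L+S-1$ and
$S/2<l\le S/2+L-2$. Since $\Theta(0)=\pi(L+S)/2$, we can write
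$$
T(y)=2(y^2+\tau_0^2)\prod_{j=1}^{L-2}(y-i\tau_j),\qquad
|\Theta(\tau_j)-\Theta(0)|<\frac{\pi L}2\quad(j\ge1).
$$
The zeros are symmetric about the origin, so $T$ has nonnegative coefficients.
From \eqref{c} we obtain $2\tau_0^2+\sum_{j\ge1}\tau_j^2=c$ and
$T(y)\ge cy^{L-2}$ for $y>0$. Equation \eqref{tq} takes the form
\begin{equation}\label{r}
r(y)=\frac{T(y)}{(y+s)^L}\bigl(1-\eta(y)\bigr),\qquad
\eta(y)=\frac{(y-s)^LQ(y-1)}{T(y)Q(y)},
\end{equation}
where $\eta\ge0$ for $y\ge s$.

At $y=s$ this gives $r(s)\ge\mathrm{const}\cdot S^2$. By \eqref{rphi},
$\varphi(s)\ge\mathrm{const}\cdot\log S$ for large $S$. For $|u|\le1$ we have
$$
-\Theta'(u)\ge\sum_k\frac1{1+(u-u_k)^2}\ge\mathrm{const}\cdot\varphi(s).
$$
Consequently $\tau_j=O(1/\log S)$ for $j\ge1$, and $2\tau_0^2=S^2+O(S)$.
Now \eqref{r} gives $r(y)=O(S^2)$, and \eqref{rphi} gives $\varphi(y)=O(\log S)$,
both uniformly for $y\ge s$.

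Let $N=\lfloor\sqrt S\rfloor$. At the points $y=s+k$, $1\le k\le N$, we have
$\eta\le y^2/c=O(1/S)$ and
$$
\frac{\eta'}\eta=\frac Lk+\varphi(y-1)-\varphi(y)-\frac{T'(y)}{T(y)}=O(\log S).
$$
At $y=s$ both $\eta$ and $\eta'$ vanish. We sum the identity
$\varphi(y+1)-\varphi(y)=r'(y)/r(y)$ over $y=s,\dots,s+N-1$, using \eqref{r}.
The factors $1-\eta$ and $y^2+\tau_0^2$ contribute $O(S^{-1/2}\log S)$. With an
error of this order,
$$
\varphi(s+N)-\varphi(s)=-2\log N-\sum_{j=1}^{L-2}\re\psi(s+i\tau_j)+L\psi(2s).
$$
By \eqref{rphi} and \eqref{r}, $\varphi(s+N)=2\log S-2\log N$ with an error of
the same order. Subtracting, and using
$\re\psi(s+i\tau_j)=\psi(s)+O(\tau_j^2)$, we arrive at \eqref{asym}.

\section{Ordering of the twist-three levels}

Let $L=3$ and $S\ge1$. The mode numbers are now $1$ or $2$, and we label a state
by the number $n\in\{0,\dots,S\}$ of those equal to $1$. Expansion of \eqref{tq}
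at infinity gives
\begin{gather*}
T(y)=2y^3+cy+iq,\\
c=6s^2+6sS+S(S-1),\qquad q=2(S+3s-1)\sum_ku_k.
\end{gather*}
Up to normalization, $q$ is the conserved charge of \cite{BDM}. By \eqref{comp}
its values satisfy $q_0<q_1<\dots<q_S$, and by reflection $q_{S-n}=-q_n$.
\emph{For every $s>0$ and $S\ge1$, the energies $E^{(n)}$ of these states
satisfy}
\begin{equation}\label{order}
E^{(n)}<E^{(n')}\iff|q_n|<|q_{n'}|\iff|2n-S|<|2n'-S|.
\end{equation}
In particular, the only degeneracy in the spectrum is the doubling $q\to-q$.

The second equivalence follows from the properties of $q_n$ just listed. For
the first we may assume $S\ge2$, so that $c>2$. We express the energy through
a tridiagonal determinant, a finite version of the Hill determinants used for
the Toda chain in \cite{PG}.

For small $\epsilon$ put $x_k=s+\epsilon+k$. Let $J(\epsilon)$ be the real
symmetric tridiagonal $N\times N$ matrix, with rows numbered from $0$, whose
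entries are
$$
J_{kk}=2x_k^3+cx_k,\qquad
J_{k,k+1}=-b_k,\qquad b_k=\bigl((x_k+s)(x_k+1-s)\bigr)^{3/2}.
$$
It is the same for all the states of spin $S$. By \eqref{tq}, the numbers
$d_k=Q(x_k)\prod_{j<k}(x_j+s)^3$ satisfy
$$
d_1=T(x_0)d_0+O(\epsilon^3),\qquad
d_{k+1}=T(x_k)d_k-b_{k-1}^2d_{k-1}\quad(k\ge1).
$$
Hence, for fixed $N$,
\begin{equation}\label{det}
Q(x_N)\prod_{k=0}^{N-1}(x_k+s)^3
=Q(x_0)\det\bigl(J(\epsilon)+iq\bigr)+O(\epsilon^3).
\end{equation}

From now on $\epsilon=0$, and a prime on $J$ or $b_k$ denotes the derivative in
$\epsilon$. The inequality $(x_k+s)(x_k+1-s)\le(x_k+\frac12)^2$ gives
$b_k\le(x_k+\frac12)^3$ and $0<b_k'\le3(x_k+\frac12)^2$. For $k\ge1$ it follows
that
$$
b_{k-1}+b_k\le2x_k^3+\tfrac32x_k,\qquad b'_{k-1}+b'_k\le6x_k^2+\tfrac32.
$$
The same bounds hold in the row $k=0$, where $b_{-1}$ is absent. For $b_0'$
this is immediate, and $b_0=(2s)^{3/2}\le s+2s^2\le2s^3+\frac32s$.
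Thus $J$ and $J'$ are diagonally dominant and, as quadratic forms,
\begin{equation}\label{pos}
J\ge\bigl(c-\tfrac32\bigr)s>0,\qquad J'\ge c-\tfrac32>0
\end{equation}
for all $N$.

Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $J$, let $e_j$ be the
corresponding orthonormal eigenvectors, and put $\nu_j=\langle e_j,J'e_j\rangle$.
We take the logarithmic derivative of the squared modulus of \eqref{det} at
$\epsilon=0$. In view of \eqref{E}, the result is
$$
E=\sum_{k=0}^{N-1}\frac6{2s+k}-\sum_{j=1}^N\frac{2\mu_j\nu_j}{\mu_j^2+q^2}
+2\re\frac{Q'(s+N)}{Q(s+N)}.
$$
The last term tends to zero as $N\to\infty$, because $Q$ is a polynomial.
For two states of spin $S$ we therefore have
\begin{equation}\label{diff}
E^{(n')}-E^{(n)}=\lim_{N\to\infty}\sum_{j=1}^N
\frac{2\mu_j\nu_j\,(q_{n'}^2-q_n^2)}{(\mu_j^2+q_n^2)(\mu_j^2+q_{n'}^2)}.
\end{equation}
If $|q_{n'}|>|q_n|$, all the terms are positive by \eqref{pos}. The term $j=1$
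stays bounded away from zero, since
$(c-\frac32)s\le\mu_1\le J_{00}=2s^3+cs$ and $\nu_1\ge c-\frac32$. Hence the
limit is positive, which proves \eqref{order}.

For odd $S$, the lowest level is thus the pair $2n-S=\pm1$. The states invariant
under the cyclic shift are those with $2n-S$ divisible by $3$. So for odd
$S\ge3$ the lowest single-trace operators form the pair $2n-S=\pm3$.

For $S=2m$ the lowest state has $q=0$, and \eqref{tq} is the difference equation
of the Wilson polynomials with parameters $(s,s,s,\frac12)$ \cite[Sect.~9.1]{KLS}.
This gives the solution known from \cite{Kor,BDKM},
$$
Q(y)={}_4F_3\Bigl(\genfrac{}{}{0pt}{}{-m,\ m+3s-\frac12,\ s+y,\ s-y}
{2s,\ 2s,\ s+\frac12};1\Bigr).
$$
Termwise differentiation shows that $-Q'(s)$ is the derivative at $\delta=0$ of
the Pfaff--Saalsch\"utz sum
$$
{}_3F_2\Bigl(\genfrac{}{}{0pt}{}{-m,\ m+3s-\frac12,\ \delta}
{2s,\ s+\frac12+\delta};1\Bigr)
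=\frac{(2s-\delta)_m(s+\frac12)_m}{(2s)_m(s+\frac12+\delta)_m}.
$$
Consequently
\begin{equation}\label{exact}
E_0(3,2m)=2\psi(m+2s)+2\psi\bigl(m+s+\tfrac12\bigr)
-2\psi(2s)-2\psi\bigl(s+\tfrac12\bigr).
\end{equation}
For $s=1$ this equals $4\psi(S+3)-4\psi(3)$, the exact baryon level of
\cite{BDM}. For $s=\frac12$ it equals $4\sum_{k=1}^{S/2}1/k$. Both are now proved
to be the minimal twist-three energies at every even spin.

For odd $S$ and $L\ge4$ we expect the lowest level to be the pair of two-cut
states in which the mode numbers $1$ and $L-1$ occur $(S\pm1)/2$ times. There
are no nonzero nonnegative polynomials of odd degree, so the argument of
Section~3 does not apply. In this case we have proved only the bound
\eqref{conc}, and the identification remains open.

\end{document}
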